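\documentclass[aps,prd,onecolumn,showkeys,amsmath,amssymb]{revtex4}
\begin{document}

\title{Lower bounds on the masses of the $cc\bar b\bar b$/$bb\bar c\bar c$ tetraquark states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the $cc\bar b\bar b$/$bb\bar c\bar c$ masses at leading order in the heavy-quark limit, for $1/3\le m_b/m_c\le3$. Gluon exchange, photon exchange and the mixing of the two color channels are treated exactly. The only external input consists of published data on three ordinary Coulomb molecules. When both quark pairs have spin one, we show that no bound state exists for $\alpha_s\le0.18$, and that the binding energy is at most $1.0$ MeV at $\alpha_s=0.28$ and $3.2$ MeV at $\alpha_s=0.40$. For arbitrary quantum numbers it is at most $3.1\%$ of the internal binding energy of two $B_c$ mesons. With parameters that reproduce the $B_c$ mass, the lowest level lies between $12.539$ and $12.550$ GeV. The stable states at $12.3$--$12.4$ GeV suggested by QCD moment sum rules are therefore absent at this order.
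\end{abstract}

\keywords{Fully heavy tetraquark, Mass inequality, Potential NRQCD}
\maketitle

\section{Introduction}

The quark model has allowed for hadrons with four valence quarks since its beginning~\cite{GM}. The structures seen by LHCb in the $J/\psi J/\psi$ spectrum~\cite{LHCb} have drawn attention to those made only of heavy quarks. Among them, $cc\bar b\bar b$ is special because no quark can annihilate an antiquark. A state below the $B_cB_c$ threshold at $12.549$ GeV would have no strong decay.

Wang, Yang, Chen and Chen~\cite{WYCC} studied this system with QCD moment sum rules. Seven of their positive-parity currents gave masses of $12.33$--$12.41$ GeV, with errors of about $0.2$ GeV, and they concluded that these states should be stable. An earlier diquark analysis had also left room for binding~\cite{Anwar}. Later Borel sum rules~\cite{Agaev} and quark models~\cite{QM} place the states above threshold, and a lattice study found no binding in the spin-zero channel~\cite{JMP}.

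For very heavy quarks the question becomes a definite four-body problem in potential NRQCD (pNRQCD)~\cite{pNRQCD}. Variational and Green's function Monte Carlo calculations find bound $QQ\bar q\bar q$ states only for $m_q/m_Q\lesssim0.15$~\cite{CLV,AW}. These methods bound the energy from above, so they cannot exclude a state that the trial functions miss. Lower bounds of the Hall--Post type~\cite{HP} have been developed by Richard, Valcarce and Vijande~\cite{RVV}. They can rule out binding when the color wave function is frozen. Once color mixing is included, they limit the depth of a bound state but do not exclude it.

In this work we obtain a lower bound that includes color mixing and reaches the threshold exactly. It holds for all states in which both quark pairs have spin one, provided $\alpha_s\le0.18$. For larger couplings, and for the other spin states, we confine any binding to a narrow window. The method is to rewrite the tetraquark energy in terms of ordinary Coulomb molecules with well-known spectra. The argument combines several known tools: the splitting of a Hamiltonian that is linear in the inverse masses~\cite{HP,Richard}, the Born--Oppenheimer lower bound~\cite{BO}, finite-rank minorants~\cite{BF}, and projection on the atomic ground states, which Gridnev and Greiner used to prove the instability of hydrogen--antihydrogen~\cite{GG}.

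In Sec.~II we relate the interpolating currents to the spin sectors of the heavy-quark Hamiltonian. Section~III derives the mass inequalities. In Sec.~IV we verify the one numerical inequality on which they depend and list the mass bounds. Section~V contains our conclusions.

\section{Interpolating currents and the heavy-quark limit}

We label the two $\bar b$ quarks by $1,2$ and the two $c$ quarks by $3,4$. The $bb\bar c\bar c$ system follows by charge conjugation. The leading-order pNRQCD Hamiltonian, with photon exchange added, is
\begin{equation}
H=\sum_i\Big(m_i+\frac{\mathbf p_i^2}{2m_i}\Big)+\sum_{i<j}\frac{\alpha_s\,F_i\cdot F_j+\alpha\,e_ie_j}{r_{ij}} .
\label{H}
\end{equation}
Here $F_i$ are the color generators, $e_{1,2}=1/3$, $e_{3,4}=2/3$ and $\alpha=1/137.036$. We work with color-singlet states of zero total momentum. Define
\begin{equation}
\kappa=\tfrac43\alpha_s-\tfrac29\alpha>0,\qquad m_r=\frac{m_bm_c}{m_b+m_c},\qquad {\cal E}=m_r\kappa^2,\qquad x=\frac{m_c}{m_b+m_c},\qquad \epsilon=\frac\alpha\kappa .
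\end{equation}
The ground-state meson has mass $M_{B_c}=m_b+m_c-{\cal E}/2$. Measuring lengths in units of $1/(m_r\kappa)$, we have $H=2M_{B_c}+{\cal E}h$ with
\begin{align}
h&=T_x+1+\big(1+\tfrac29\epsilon\big)V+\epsilon\Big[\frac1{9r_{12}}+\frac4{9r_{34}}+\frac29(U_a+U_b)\Big],\label{h}\\
T_x&=\frac x2(\mathbf p_1^2+\mathbf p_2^2)+\frac{1-x}2(\mathbf p_3^2+\mathbf p_4^2),\qquad V=\frac34\sum_{i<j}\frac{F_i\cdot F_j}{r_{ij}},\\
U_a&=\frac1{r_{13}}+\frac1{r_{24}},\qquad U_b=\frac1{r_{14}}+\frac1{r_{23}},\qquad U_c=\frac1{r_{12}}+\frac1{r_{34}} .
\end{align}
Two separated mesons give the continuum $[0,\infty)$ of $h$, so binding means negative spectrum. Throughout we assume $1/3\le m_b/m_c\le3$, that is, $1/4\le x\le3/4$.

The color space is spanned by the unit vectors $|a\rangle=|(13)_1(24)_1\rangle$ and $|b\rangle=|(14)_1(23)_1\rangle$, with $\langle a|b\rangle=1/3$. A general state is
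\begin{equation}
\Psi=\psi_a|a\rangle+\psi_b|b\rangle .
\end{equation}
Since $h$ is spin independent, the spins of the $cc$ and $\bar b\bar b$ pairs are separately conserved. At leading order a local current creates each pair in an $S$ wave, and the Pauli principle then ties its spin to its color. The seven currents that gave sub-threshold masses in Ref.~\cite{WYCC} fall into two groups.
\begin{itemize}
\item The color $\bar3\otimes3$ currents $\eta_3^+,\eta_5^+$ ($J^P=0^+$), $\eta_{3\mu}^+,\eta_{4\mu}^+$ ($1^+$) and $\eta_{2\mu\nu}^+$ ($2^+$) create two spin-one pairs. We call this the \emph{triplet sector}. Exchanging either pair interchanges $|a\rangle$ and $|b\rangle$, so the sector is characterized by
\begin{equation}
\psi_b=-P_{34}\psi_a=-P_{12}\psi_a ,
\label{pauli}
\end{equation}
where $P_{ij}$ exchanges positions. It contains both color structures and all orbital angular momenta.
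\item The color $6\otimes\bar6$ currents $\eta_2^+,\eta_4^+$ ($0^+$) create two spin-zero pairs.
\end{itemize}

\section{Mass inequalities}

\subsection{Reduction to Coulomb molecules}

On color singlets, $\frac34F_1\cdot F_3=\frac34F_2\cdot F_4=\frac18-\frac98|a\rangle\langle a|$. The pairs $(14)$ and $(23)$ obey the same relation with $a\to b$. Also $F_1\cdot F_2=F_3\cdot F_4$ and $\frac34F_1\cdot(F_2+F_3+F_4)=-1$. Hence
\begin{equation}
\langle a|V|a\rangle=-U_a,\qquad\langle b|V|b\rangle=-U_b,\qquad\langle a|V|b\rangle=\tfrac13(U_c-U_a-U_b).
\end{equation}
Put $L=3\langle a|h|b\rangle$, $K=3\langle a|h|a\rangle-L$ and $u=\psi_a+\psi_b$. Completing the square gives the identities
\begin{align}
3\langle\Psi|h|\Psi\rangle&=\langle\psi_a|K|\psi_a\rangle+\langle\psi_b|P_{34}KP_{34}|\psi_b\rangle+\langle u|L|u\rangle,\label{id}\\
3\|\Psi\|^2&=2\|\psi_a\|^2+2\|\psi_b\|^2+\|u\|^2 .\label{norm}
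\end{align}
This is the algebra familiar from the discrimination of two non-orthogonal states~\cite{Iv}. From Eq.~(\ref{h}),
\begin{align}
L&=h_{\rm mol}(x)+\frac\epsilon3\Big(\frac1{r_{12}}+\frac2{r_{34}}\Big),\qquad h_{\rm mol}(x)=T_x-U_a-U_b+U_c+1,\label{L}\\
K&=2T_x-2U_a+U_b-U_c+2+\frac{2\epsilon}3\Big(U_b+\frac1{r_{34}}\Big).
\end{align}
The operator $h_{\rm mol}(x)$ describes a hydrogen-like molecule $(M^+M^+m^-m^-)$, measured from its threshold.

The operator $K$ also contains a molecule, in which particles $1,4$ have one charge and $2,3$ the opposite one. With the physical masses, this molecule would rearrange into $(12)(34)$ and fall far below threshold. We avoid this by sharing the kinetic energy unequally, $2T_x=T_{2x-1/2}+T_{1/2}$. Then
\begin{align}
K&=h_0\big(2x-\tfrac12\big)+h_{\rm Ps}+\frac{2\epsilon}3\Big(U_b+\frac1{r_{34}}\Big),\label{K}\\
h_0(y)&=T_y-U_a+1,\qquad h_{\rm Ps}=T_{1/2}-U_a+U_b-U_c+1 .
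\end{align}
For $0\le y\le1$, $h_0(y)$ describes two free atoms of unit reduced mass, so $h_0(y)\ge0$. This is the origin of the condition on $m_b/m_c$. The operator $h_{\rm Ps}$ is the positronium molecule Ps$_2$ with constituent mass $2$.

\subsection{Molecular input}

We use the following published results. They come from high-precision numerical calculations and are taken as given.
\begin{itemize}
\item[(i)] Ps$_2$ has exactly one level below the Ps$(1S)$+Ps$(1S)$ threshold, counting all permutation symmetries. In atomic units its energy is $-0.516004$, and an electron--positron pair has $\langle r^{-1}\rangle=0.3684$ and $\langle r^2\rangle=29.11$~\cite{Ps2}. Our energies are twice as large and our lengths half as large. Denoting the normalized state by $\Omega$,
\begin{equation}
h_{\rm Ps}\ge-B\,|\Omega\rangle\langle\Omega|,\qquad B=0.03201,\qquad\langle r^{-1}\rangle_\Omega\le0.737,\qquad\langle r^2\rangle_\Omega\le7.28,
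\label{Ps}
\end{equation}
for $r=r_{12}$ or $r_{34}$.

\item[(ii)] Let $V_t(R)$ be the lowest Born--Oppenheimer energy of H$_2$ with triplet electrons, measured from two separated atoms~\cite{H2}. It decreases monotonically down to a shallow van der Waals minimum near $R=7.85$, and stays negative beyond it. It satisfies $V_t\ge-2.1\times10^{-5}$, $RV_t\ge-2\times10^{-4}$ and $V_t(1)\ge0.377$, together with the lower bounds listed in Table~\ref{check}. We write $V_t^+=\max(V_t,0)$.

\item[(iii)] Let $-b(x)$ be the lowest eigenvalue of $h_{\rm mol}(x)$. The biexciton results of Ref.~\cite{DMC} give $b=0.0427$ at mass ratio $2.75$ and $b=0.0553$ at mass ratio $4.65$ (the Ge and InP entries). Since $h_{\rm mol}$ is affine in $x$, the function $b(x)$ is convex. It is also symmetric about $x=1/2$. Therefore $b(x)\le0.0455$ for $1/4\le x\le3/4$.
\end{itemize}

\subsection{Arbitrary quantum numbers}

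Equations (\ref{L}) and (\ref{K}) give $L\ge-b$ and $K\ge-B$. With $n=\|\psi_a\|^2+\|\psi_b\|^2$, Eqs.~(\ref{id}) and (\ref{norm}) yield
\begin{equation}
\frac{\langle\Psi|h|\Psi\rangle}{\|\Psi\|^2}\ge-\frac{Bn+b\|u\|^2}{2n+\|u\|^2}.
\label{ratio}
\end{equation}
Now $\|u\|^2\le2n$ and $b>B/2$, so the fraction is at most $(B+2b)/4<0.031$. Every $cc\bar b\bar b$ state thus obeys
\begin{equation}
M\ge2M_{B_c}-0.031\,{\cal E}.
\label{all}
\end{equation}
Only the ground-state energies in (i) and (iii) enter this bound.

\subsection{The triplet sector}

Write $\psi=\psi_a$. By Eq.~(\ref{pauli}), $u=(1-P_{34})\psi$ is odd under both $P_{12}$ and $P_{34}$, and Eq.~(\ref{id}) becomes
\begin{equation}
\tfrac32\langle\Psi|h|\Psi\rangle=\langle\psi|K|\psi\rangle+\tfrac12\langle u|L|u\rangle .
\label{trip}
\end{equation}
We have $h_{\rm mol}(x)=(1-x)h_{\rm mol}(0)+x\,h_{\rm mol}(1)$. In $h_{\rm mol}(0)$ particles $1,2$ are static, and in $h_{\rm mol}(1)$ particles $3,4$ are static. In each case $u$ is antisymmetric in the two moving particles. Hence, on such functions,
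\begin{equation}
h_{\rm mol}(x)\ge(1-x)V_t(r_{12})+x\,V_t(r_{34}).
\label{BO}
\end{equation}
In particular, $b$ may be replaced by $2.1\times10^{-5}$ in Eq.~(\ref{ratio}). This gives
\begin{equation}
h\ge-B/2>-0.0161\qquad\text{(triplet sector, }\epsilon\ge0).
\label{half}
\end{equation}

We now show that $h$ is positive at $\epsilon=\epsilon_*\equiv0.0306$. The only negative term in $K$ is the projector on $\Omega$. It is overcome by the exchange repulsion $V_t$ at intermediate distances and by the electric repulsion at large distances. Since $h$ is affine in $x$, it is enough to treat $x=1/4$ and $x=3/4$.

Take $x=1/4$ and put $R=r_{12}$. Equations (\ref{L}), (\ref{K}), (\ref{Ps}) and (\ref{BO}), with $RV_t\ge-2\times10^{-4}$, give
\begin{align}
K&\ge h_0(0)+0.0204\Big(\frac1{r_{14}}+\frac1{r_{23}}+\frac1{r_{34}}\Big)-B|\Omega\rangle\langle\Omega|,\label{K2}\\
L&\ge\frac34V_t^+(R)+\frac{0.01}R+\frac{0.02}{r_{34}}\qquad\text{on }u .\label{L2}
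\end{align}
Apart from the projector, the right-hand sides act at fixed $\mathbf r_1-\mathbf r_2$. We estimate them there as operators on functions of $\mathbf r_3$ and $\mathbf r_4$.

Let $\phi(r)=e^{-r}/\sqrt\pi$ and $\Phi=\phi(r_{13})\phi(r_{24})$. Let $\Pi_k$ ($k=0,1,2$) project on states in which exactly $k$ of the two atoms are excited. The hydrogen spectrum gives
\begin{equation}
h_0(0)\ge\tfrac38\Pi_1+\tfrac34\Pi_2 .
\end{equation}
The overlap of two orbitals a distance $R$ apart is $S=e^{-R}(1+R+R^2/3)$. The normalized antisymmetric function $\chi=(\Phi-P_{34}\Phi)/\sqrt{2(1-S^2)}$ has the weights
\begin{equation}
\|\Pi_0\chi\|^2=\|\Pi_2\chi\|^2=\tfrac12(1-S^2),\qquad\|\Pi_1\chi\|^2=S^2 .
\label{weights}
\end{equation}

For a positive function $f$ and a unit vector $\xi$, the Schwarz inequality states that
\begin{equation}
f\ge\frac{|\xi\rangle\langle\xi|}{\langle\xi|f^{-1}|\xi\rangle}.
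\label{rank}
\end{equation}
We apply it with $\xi=\Phi$ to each of the three Coulomb terms in Eq.~(\ref{K2}). In this state $\langle r_{34}^2\rangle=R^2+6$, and $\langle r_{14}\rangle=\langle r_{23}\rangle=\bar r(R)$. The three terms together are therefore at least $v(R)\Pi_0$, where
\begin{equation}
v(R)=0.0204\Big[\frac2{\bar r(R)}+\frac1{\sqrt{R^2+6}}\Big],\qquad\bar r(R)=R+\frac1R-\Big(\frac12+\frac1R\Big)e^{-2R}.
\label{v}
\end{equation}

For Eq.~(\ref{L2}) we take $\xi=\chi$. The overlap density $\phi(r_{13})\phi(r_{23})$ has the second moment
\[
I=e^{-R}\Big(3+3R+\tfrac54R^2+\tfrac14R^3+\tfrac1{60}R^4\Big)\ge3S
\]
about the midpoint of the two centers. Comparing Taylor coefficients shows that $(1+R+R^2/3)^2(1+R^2/3)\le e^{2R}$, which is the same as
\begin{equation}
\frac{S^2}{1-S^2}\le\frac3{R^2}.
\label{S}
\end{equation}
It follows that
\begin{equation}
\langle\chi|r_{34}^2|\chi\rangle=\frac{R^2+6-2SI}{1-S^2}\le6+\frac{R^2}{1-S^2}\le R^2+9 .
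\end{equation}
The reciprocal of the right-hand side of Eq.~(\ref{L2}) is concave and increasing in $r_{34}$. By Eq.~(\ref{rank}) and Jensen's inequality, that side is at least $G(R)|\chi\rangle\langle\chi|$, with
\begin{equation}
G(R)=\frac34V_t^+(R)+\frac{0.01}R+\frac{0.02}{\sqrt{R^2+9}} .
\label{G}
\end{equation}
Using $\langle\chi|u\rangle=2\langle\chi|\psi\rangle$ in Eq.~(\ref{trip}), we arrive at
\begin{equation}
\tfrac32\langle\Psi|h|\Psi\rangle\ge\int d^3R\,\langle\psi|A_R|\psi\rangle-B|\langle\Omega|\psi\rangle|^2,\qquad A_R=v\Pi_0+\tfrac38\Pi_1+\tfrac34\Pi_2+2G|\chi\rangle\langle\chi| .
\label{A}
\end{equation}

The same inequality holds for $x=3/4$, with $R=r_{34}$ and with particles $1,2$ moving. The last Coulomb term in $K$ is then $0.0204/R$, which exceeds the corresponding term of $v$. The electric terms in Eq.~(\ref{L2}) become $0.02/R+0.01/r_{12}$, which can only increase $G$.

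It remains to bound $A_R$. Let $0<\lambda\le1/17$. We apply the Schwarz inequality to
$\langle\chi|\Pi_0\psi\rangle=\langle\chi|\psi\rangle-\langle\chi|\Pi_1\psi\rangle-\langle\chi|\Pi_2\psi\rangle$
and use Eq.~(\ref{weights}):
\begin{equation}
\frac{1-S^2}2\|\Pi_0\psi\|^2\le\Big[\frac1{2G}+\frac{S^2}{\frac38-\lambda}+\frac{1-S^2}{2(\frac34-\lambda)}\Big]
\Big[2G|\langle\chi|\psi\rangle|^2+\big(\tfrac38-\lambda\big)\|\Pi_1\psi\|^2+\big(\tfrac34-\lambda\big)\|\Pi_2\psi\|^2\Big].
\end{equation}
The last bracket equals $\langle\psi|A_R-\lambda|\psi\rangle-(v-\lambda)\|\Pi_0\psi\|^2$. Since $2/(\frac38-\lambda)<6.33$ and $1/(\frac34-\lambda)<1.45$, we obtain
\begin{equation}
A_R-\lambda\ge(v+w-\lambda)\Pi_0,\qquad\frac1{w(R)}=\frac{1/G+6.33\,S^2}{1-S^2}+1.45 .
\label{w}
\end{equation}
We choose $\lambda=1/p(R)$, where
\begin{equation}
p(R)=\frac{17}R+2.56\,R^2 .
\end{equation}
This function is convex and has the minimum value $17.09$, so the choice is allowed. In Sec.~IV we verify that
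\begin{equation}
p(R)\,[\,v(R)+w(R)\,]\ge1\qquad\text{for all }R>0 .
\label{key}
\end{equation}
Thus $A_R\ge1/p(R)$. The Schwarz inequality gives $|\langle\Omega|\psi\rangle|^2\le\langle p\rangle_\Omega\langle\psi|p^{-1}|\psi\rangle$, and Eq.~(\ref{Ps}) gives
\begin{equation}
B\langle p\rangle_\Omega\le0.03201\,(17\times0.737+2.56\times7.28)<0.998 .
\end{equation}
Equation (\ref{A}) now shows that $\langle\Psi|h|\Psi\rangle>0$ for every nonzero $\Psi$ in the triplet sector.

The coefficient of $\epsilon$ in $h$ is positive, by Eqs.~(\ref{id}), (\ref{L}) and (\ref{K}). The conclusion therefore extends to all $\epsilon\ge\epsilon_*$, which includes all $\alpha_s\le0.18$. For $\epsilon<\epsilon_*$ we write $h(\epsilon)=(1-\epsilon/\epsilon_*)h(0)+(\epsilon/\epsilon_*)h(\epsilon_*)$ and use Eq.~(\ref{half}). Our main result is that in the triplet sector
\begin{equation}
M\ge2M_{B_c}-0.0161\,{\cal E}\,\max\Big(0,\,1-\frac\epsilon{0.0306}\Big).
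\label{main}
\end{equation}
For $\alpha_s\le0.18$ the spectrum starts exactly at $2M_{B_c}$, and there is no bound state at or below this value.

\section{Numerical analysis}

We first verify Eq.~(\ref{key}). The functions $v$, $G$ and $S$ decrease with $R$, while $w$ increases with $G$ and decreases with $S$. There are three regions.
\begin{itemize}
\item For $R\le1$ we have $v\ge v(1)>0.0304$ and $1/G\le1/G(1)<3.35$. Equation (\ref{S}) gives
\[
\frac1w\le3.35\Big(1+\frac3{R^2}\Big)+\frac{19}{R^2}+1.45\le\frac{34}{R^2}.
\]
Hence $v+w\ge2R\sqrt{0.0304/34}>R/17>1/p$.

\item For $1\le R\le7$ we use the intervals $[R_-,R_+]$ of Table~\ref{check}. On each one we evaluate $v$ and $G$ at $R_+$ and $S$ at $R_-$, and take the minimum of $p$. This bounds the product on the whole interval. On $[3.6,3.8]$, for example, $G\ge0.01336$ and $S^2\le0.0595$. These give $w\ge0.01228$. With $v\ge0.01455$ and $p\ge37.89$, the product exceeds $1.016$.

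\item For $R\ge7$ we have $\bar r\le1.03R$ and $\sqrt{R^2+6}\le1.07R$. Then $v\ge0.058/R$ and $pv\ge0.148R>1$.
\end{itemize}

\begin{table}[h]
\caption{Lower bounds that establish Eq.~(\ref{key}) for $1\le R\le7$. Each interval starts at the preceding $R_+$, and the first starts at $R=1$. The entries for $V_t^+$, $v$ and $w$ are in units of $10^{-3}$. Those for $V_t^+$ are taken from the curve of Ref.~\cite{H2}, interpolated where needed and rounded down.}
\label{check}
\begin{tabular}{cccccc|cccccc}
\hline\hline
$R_+$&$V_t^+$&$v$&$w$&$p$&$p(v+w)$&$R_+$&$V_t^+$&$v$&$w$&$p$&$p(v+w)$\\ \hline
1.2&280&28.81&27.70&17.85&1.008&3.4&15.9&15.91&16.79&31.52&1.030\\
1.4&215&27.22&33.62&17.16&1.044&3.6&11.9&15.20&14.34&34.59&1.021\\
1.6&168&25.69&37.80&17.09&1.085&3.8&8.8&14.55&12.28&37.89&1.016\\
1.8&131&24.24&39.67&17.17&1.097&4.0&6.6&13.94&10.71&41.44&1.021\\
2.0&102&22.89&39.38&17.73&1.104&4.2&4.8&13.38&9.35&45.21&1.027\\
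2.2&79&21.63&37.30&18.74&1.104&4.4&3.5&12.86&8.30&49.20&1.041\\
2.4&61&20.47&34.10&20.11&1.097&4.6&2.5&12.38&7.43&53.42&1.058\\
2.6&47&19.40&30.38&21.82&1.086&5.0&1.3&11.51&6.24&57.86&1.027\\
2.8&36&18.41&26.51&23.84&1.070&5.6&0&10.39&4.85&67.40&1.027\\
3.0&27.9&17.51&23.09&26.14&1.061&7.0&0&8.46&4.01&83.31&1.038\\
3.2&21.0&16.68&19.64&28.70&1.042&&&&&&\\
\hline\hline
\end{tabular}
\end{table}

To express the bounds in MeV we use the pole masses $m_b=4.78$ GeV and $m_c=1.67$ GeV~\cite{PDG}, whose ratio is $2.86$. The results are collected in Table~\ref{res}. The value $\alpha_s=0.28$ is the running coupling of Ref.~\cite{WYCC} at the scale used there. The value $\alpha_s=0.40$ gives $M_{B_c}=6.275$ GeV, in agreement with experiment. At this coupling the lowest point of the spectrum satisfies
\begin{equation}
12.546\le\frac M{\rm GeV}\le12.550\quad\text{(triplet sector)},\qquad 12.539\le\frac M{\rm GeV}\le12.550\quad\text{(any sector)}.
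\end{equation}

\begin{table}[h]
\caption{Upper limits on the binding energy $2M_{B_c}-M$ in MeV, from Eqs.~(\ref{main}) and (\ref{all}). The last column is the binding implied by the central values of Ref.~\cite{WYCC}, relative to $12.549$ GeV.}
\label{res}
\begin{tabular}{lcccccc}
\hline\hline
Currents&$J^P$&$\alpha_s=0.18$&$0.28$&$0.40$&$0.50$&Ref.~\cite{WYCC}\\
&&(${\cal E}=70$ MeV)&($171$)&($350$)&($547$)&\\ \hline
$\eta_3^+,\ \eta_5^+$&$0^+$&unbound&1.0&3.2&5.7&220,\ 190\\
$\eta_{3\mu}^+,\ \eta_{4\mu}^+$&$1^+$&unbound&1.0&3.2&5.7&190,\ 210\\
$\eta_{2\mu\nu}^+$&$2^+$&unbound&1.0&3.2&5.7&180\\
$\eta_2^+,\ \eta_4^+$&$0^+$&2.2&5.4&10.9&17.0&140,\ 190\\
any other&any&2.2&5.4&10.9&17.0&\\
\hline\hline
\end{tabular}
\end{table}

A mass ratio somewhat above $3$ does not restore deep binding. Raising $m_c$ to $m_b/3$ lowers the kinetic energy and multiplies ${\cal E}$ by $(1+m_b/m_c)/4$. Equation (\ref{all}) then gives
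\begin{equation}
2M_{B_c}-M\le\Big[1.031\,\frac{1+m_b/m_c}4-1\Big]{\cal E}\qquad(m_b/m_c\ge3).
\end{equation}
For the inputs $m_b=4.18$ GeV, $m_c=1.27$ GeV and $\alpha_s=0.28$ of Ref.~\cite{WYCC}, this is less than $15$ MeV.

\section{Conclusion and Discussion}

We have bounded the $cc\bar b\bar b$ spectrum from below at leading order in the heavy-quark limit, keeping both color channels and making no assumption about the wave function. States with two spin-one quark pairs are unbound for $\alpha_s\le0.18$, and can be bound by at most a few MeV for couplings up to $0.5$. This sector contains five of the seven states predicted to be stable in Ref.~\cite{WYCC}, including the axial-vector and tensor ones. All other states lie no more than $0.031\,{\cal E}$ below threshold. These are lower bounds, so they also cover shallow or spatially extended states that a variational search could miss.

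The result constrains the moment method directly. For a positive spectral density supported on $s\ge M_{\min}^2$, the moments $M_n=\int ds\,\rho(s)/(s+Q_0^2)^{n+1}$ satisfy $M_n/M_{n+1}-Q_0^2\ge M_{\min}^2$. Once the Coulomb exchanges are summed, the mass extracted from any current, at any $n$ and $Q_0^2$, must therefore respect Eq.~(\ref{all}), and Eq.~(\ref{main}) in the triplet sector. Coulomb forces cannot produce the $140$--$220$ MeV of binding implied by the central values of Ref.~\cite{WYCC}. The upper ends of the error bars quoted there are close to the threshold.

Three limitations remain. First, the inequalities concern the Hamiltonian (\ref{H}). Confinement, the running of $\alpha_s$ and the hyperfine interaction are not included. They are sizable for physical charm and bottom quarks, and are not covered by the limits in Table~\ref{res}. Second, the molecular data (i)--(iii) are precise numerical results and have not been proved analytically. Third, we have excluded binding completely only in the triplet sector, and only for couplings below the realistic range for the $B_c$. A very shallow state at larger coupling, or in a sector with a spin-zero pair, is not ruled out.

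\end{document}
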